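\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\DD}{\,\mathrm{d}}

\begin{document}

\begin{flushleft}
{\Large\bf A quantitative formula for matrix-valued Weyl coefficients}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent
\textbf{Abstract.}
Let $Q_H$ be the $n\times n$ Weyl coefficient of a canonical system $y'=zJHy$ of size $2n$. For $n=1$, Reiffenstein determined $\IM Q_H(ir)$ up to universal constants from a single value of the primitive of $H$. We extend this theorem to every $n$ and every definite Hamiltonian in the limit point case. The single value is replaced by a continued fraction whose entries are integrals of $H$. The constants depend neither on $H$ nor on $n$, and they are optimal for each $n\ge2$. Two-sided inequalities of Jitomirskaya--Last type for matrix Sturm--Liouville operators and block Jacobi matrices follow.

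For $n\ge 2$ we show that no formula involving a bounded number of values of the primitive can hold for all $H$. We also give a closed formula with $2n$ terms, and bound its error by the optimal power of an explicit quantity.
\\[3mm]
\textbf{AMS MSC 2020:} 34B20, 34L05, 34L40, 47B36
\\
\textbf{Keywords:} Canonical system, matrix-valued Weyl coefficient, continued fraction, two-sided estimates
}

\section{Introduction}

This paper is concerned with \emph{canonical systems} of arbitrary even size,
\begin{equation}\label{sys}
y'(t)=zJH(t)y(t),\quad t\in[a,b),\qquad J:=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix},
\end{equation}
where $-\infty<a<b\le\infty$. By a \emph{Hamiltonian} we mean a locally integrable function $H:[a,b)\to\bb C^{2n\times2n}$ with the following properties:
\begin{itemize}
\item[$\rhd$] $H(t)\ge0$ a.e.;
\item[$\rhd$] no constant vector $v\neq0$ satisfies $Hv=0$ a.e.\ (definiteness);
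\item[$\rhd$] for $z=i$ and for $z=-i$, the solutions of \eqref{sys} with $\|y\|^2:=\int_a^b y^*Hy<\infty$ form a space of dimension $n$ (limit point case at $b$).
\end{itemize}
We use the following standard facts, see \cite{HS81,LM03,BHSW11}. The last property holds for all nonreal $z$. There is a unique $n\times n$ matrix $Q_H(z)$, the \emph{Weyl coefficient}, such that the solutions with $\|y\|<\infty$ are those with $y(a)=\binom{\alpha}{-Q_H(z)\alpha}$, $\alpha\in\bb C^n$. Moreover, for these solutions,
\begin{equation}\label{weyl}
\IM z\cdot\|y\|^2=\alpha^*\IM Q_H(z)\,\alpha,\qquad\text{and}\qquad Q_H(\bar z)=Q_H(z)^*.
\end{equation}
Here $\RE Q=\frac12(Q+Q^*)$ and $\IM Q=\frac1{2i}(Q-Q^*)$. Up to a linear term, $\IM Q_H$ is the Poisson integral of the matrix spectral measure. One would therefore like to read off its size from the integrals
\[
\Omega(s,t):=\int_s^tH(x)\DD x,\qquad \Omega(t)=\Omega_H(t):=\Omega(a,t).
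\]
We write $A_{11},A_{12},A_{21},A_{22}$ for the $n\times n$ blocks of a $2n\times 2n$ matrix $A$.

For $n=1$ and real $H$, this problem was solved by Reiffenstein \cite[Theorem~1.1]{Rei23}: if $\det\Omega(\hat t)\asymp r^{-2}$, then
\begin{equation}\label{rei}
\IM Q_H(ir)\asymp\Big|Q_H(ir)-\frac{\Omega_{12}(\hat t)}{\Omega_{22}(\hat t)}\Big|\asymp\frac1{r\Omega_{22}(\hat t)},
\qquad \IM\frac{-1}{Q_H(ir)}\asymp\frac1{r\Omega_{11}(\hat t)},
\end{equation}
with constants independent of $H$ and $r$. As usual, $f\lesssim g$ stands for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. Inequalities between Hermitian matrices are meant in the sense of quadratic forms.

Our aim is to remove the restriction to $n=1$. The role of the determinant is taken by
\[
D(s,t):=\tfrac12\tr\big(\Omega(s,t)J\Omega(s,t)J^*\big),
\]
which equals $\det\Omega(s,t)$ if $n=1$ and $H$ is real. For $r,\eta>0$, a finite or infinite sequence $a=t_0<t_1<\cdots$ is called \emph{$(r,\eta)$-fine} if
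\begin{equation}\label{fine}
D(t_{j-1},t_j)\le\frac{\eta^2}{r^2}\qquad\text{for all }j .
\end{equation}
Since $D(s,t)\le\frac12(\tr\Omega(s,t))^2$, there always are $(r,\eta)$-fine sequences with $t_j\to b$. Given one, put $\Omega_j:=\Omega(t_{j-1},t_j)$ and define, for matrices $B\ge0$,
\[
T_j(B):=r\Omega_j+B\big(I+rJ\Omega_jJ^*B\big)^{-1},\qquad F^{(N)}:=(T_1\circ\dots\circ T_N)(0).
\]
Thus $F^{(1)}=r\Omega(t_1)$, and the $F^{(N)}$ are convergents of the continued fraction
\[
r\Omega_1+\Big(rJ\Omega_1J^*+\Big(r\Omega_2+\big(rJ\Omega_2J^*+\cdots\big)^{-1}\Big)^{-1}\Big)^{-1},
\]
all of whose entries are positive semi-definite. We compare it with the positive definite matrix
\begin{equation}\label{G}
G_H(z):=\begin{pmatrix}Y+XY^{-1}X&XY^{-1}\\ Y^{-1}X&Y^{-1}\end{pmatrix},\qquad X:=\RE Q_H(z),\quad Y:=\IM Q_H(z),
\end{equation}
defined for $\IM z>0$. Finally, for $A\ge0$ let $s_1(A)\ge\dots\ge s_{2n}(A)$ be the moduli of the eigenvalues of the Hermitian matrix $K(A):=iA^{1/2}JA^{1/2}$. The main result reads as follows.

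\begin{theorem}\label{T1}
Let $H$ be a Hamiltonian of size $2n$, let $r,\eta>0$, and let $(t_j)$ be $(r,\eta)$-fine with $t_j\to b$. Set
\[
\lambda=\lambda(\eta):=\bigg(\frac\eta2+\sqrt{1+\frac{\eta^2}4}\,\bigg)^2 .
\]
Then $F^{(N)}$ increases to a positive definite matrix $F$, and
\begin{equation}\label{main}
\lambda^{-1}F\le G_H(ir)\le\lambda F .
\end{equation}
In particular, $Q:=Q_H(ir)$ satisfies
\begin{align}
&\lambda^{-1}(F_{22})^{-1}\le\IM Q\le\lambda(F_{22})^{-1},\label{im}\\
&\lambda^{-1}(F_{11})^{-1}\le\IM(-Q^{-1})\le\lambda(F_{11})^{-1},\label{iminv}\\
&\big\|(\IM Q)^{-\frac12}\big(\RE Q-F_{12}(F_{22})^{-1}\big)(\IM Q)^{-\frac12}\big\|\le\tfrac12(\lambda-\lambda^{-1}).\label{re}
\end{align}
Every invertible convergent satisfies
\begin{equation}\label{trunc}
\lambda^{-1}F^{(N)}\le G_H(ir)\le\frac{\lambda}{s_{2n}(F^{(N)})^2}\,F^{(N)},
\end{equation}
and $\lim_{N\to\infty}s_{2n}(F^{(N)})\ge\lambda^{-1}$. For each $n\ge2$ and each $\eta>0$, both constants in \eqref{main} and both constants in \eqref{im} are best possible.
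\end{theorem}

By \eqref{trunc}, one may stop the continued fraction as soon as $s_{2n}(F^{(N)})\ge\frac1{2\lambda}$. This happens after finitely many steps, and the constants remain universal.

If $n=1$ and $H$ is real, then $s_2(F^{(1)})=r\sqrt{\det\Omega(t_1)}$. Hence the case $N=1$, $t_1=\hat t$ of \eqref{trunc} gives $G_H(ir)\asymp r\Omega(\hat t)$, which contains \eqref{rei}; see Lemma~\ref{alg}\,(iii). For $\det\Omega(\hat t)=r^{-2}$ we obtain
\[
\frac{3-\sqrt5}2\le r\,\Omega_{22}(\hat t)\,\IM Q_H(ir)\le\frac{3+\sqrt5}2 .
\]
The quotient of these constants is less than $7$, compared with about $676$ in \cite[Section~2]{Rei23}. We do not claim optimality for $n=1$. It is also asked in \cite{Rei23} how the real part can be described in terms of $H$. One description is provided by \eqref{re}, whose right side $\eta\sqrt{1+\eta^2/4}$ can be made as small as we wish.

One would of course prefer a formula that, like \eqref{rei}, uses a bounded number of values of $\Omega$. For $n\ge2$ there is none.

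\begin{theorem}\label{T2}
There is a real $4\times4$ Hamiltonian $H$ on $[0,\infty)$ with $Q_H(ir)=iI$ for all $r>0$ that has the following property. For every interval $[c,c+\ell]\subseteq[1,2]$ there is a real Hamiltonian $\tilde H$ with
\begin{alignat*}{2}
&\Omega_{\tilde H}(t)=\Omega_H(t)&&\text{for }t\notin(c,c+\ell),\\
&(1-13\ell)\,\Omega_H(t)\le\Omega_{\tilde H}(t)\le(1+13\ell)\,\Omega_H(t)\qquad&&\text{for all }t,\\
&\|\IM Q_{\tilde H}(ir)\|\ge\tfrac1{15}\ell^3r&&\text{for all }r>0.
\end{alignat*}
\end{theorem}

Any $N$ points miss an open subinterval of $[1,2]$ of length $\frac1{N+1}$. So $N$ values of $\Omega_H$, wherever they are taken, leave $\|\IM Q_H(ir)\|$ uncertain by a factor of at least $r/(15(N+1)^3)$. Knowing $\Omega_H$ everywhere up to a factor close to $1$ does not help, and neither does knowing $H$ near $a$. Adding direct summands gives the same conclusions for $n>2$.

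A closed formula does hold if the mass of $H$ is spread over all directions on short intervals. To measure this, let $\delta_\eta(t,r)$ be the supremum of $\theta_1+\dots+\theta_\nu$ over all $(r,\eta)$-fine sequences $a=t_0<\dots<t_\nu=t$ and all $\theta_j\ge0$ with
\[
\Omega(t_{j-1},t_j)\ge\theta_j\,\Omega(t),\qquad j=1,\dots,\nu.
\]
If $\Omega(t)\ne0$, then $0\le\delta_\eta(t,r)\le1$. For $A\ge0$ put
\[
\Phi(A):=A^{1/2}\big(I+K(A)^2\big)^{-1}A^{1/2};
\]
for invertible $A$ this equals $(A^{-1}+J^*AJ)^{-1}$.

\begin{theorem}\label{T3}
Let $H$ be a Hamiltonian of size $2n$ and let $r,\eta>0$. There exist points $\hat t_1,\dots,\hat t_{2n}\in(a,b)$ with $s_k(\Omega(\hat t_k))=\frac1{kr}$. For any such points set
\[
M(r):=\sum_{k=1}^{2n}\Phi\big(r\Omega(\hat t_k)\big),\qquad \delta:=\min_k\delta_\eta(\hat t_k,r).
\]
If $\delta>0$, then, with a constant $C_n$ depending only on $n$,
\begin{equation}\label{closed}
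\frac{\delta}{C_n\lambda(\eta)}\,M(r)\le G_H(ir)\le\frac{C_n\lambda(\eta)}{\delta}\,M(r).
\end{equation}
\end{theorem}

The power of $\delta$ is optimal (Proposition~\ref{exponent}). Corollary~\ref{classes} gives two conditions under which $G_H(ir)\asymp M(r)$ for all $r$. The first always holds in the setting of \cite{Rei23}, and the second allows the $\hat t_k$ to be of different orders of magnitude.

\subsection*{Matrix Sturm--Liouville operators}

Consider $-(Py')'+Vy=zWy$ on $[a,b)$, where $P,V,W$ are Hermitian $n\times n$ matrix functions, $W>0$, and $P^{-1},V,W$ are locally integrable on $[a,b)$. Assume the limit point case at $b$. Let $C_z,S_z$ be the matrix solutions with $C_z(a)=(PS_z')(a)=I$ and $S_z(a)=(PC_z')(a)=0$. The Weyl function $m(z)$ is defined by the requirement that the columns of $C_z+S_zm(z)$ belong to $L^2(W)$.

\begin{theorem}\label{T4}
Let $\xi\in\bb R$ and $r,\eta>0$. Form $F$ as in Theorem~\ref{T1} from the Gram matrices
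\[
\Omega(s,t)=\int_s^t(C_\xi,-S_\xi)^*\,W\,(C_\xi,-S_\xi)\DD x .
\]
Then \eqref{im}--\eqref{re} hold for $Q=m(\xi+ir)$.
\end{theorem}

This follows from Theorem~\ref{T1} by variation of constants. The vector $\binom y{-Py'}$ solves the first order system with coefficient $J\diag(zW-V,P^{-1})$. The fundamental matrix $U$ of this system at $z=\xi$ satisfies $U^*JU=J$ and has first block row $(C_\xi,-S_\xi)$. Hence $U^{-1}\binom y{-Py'}$ solves \eqref{sys} with spectral parameter $z-\xi$ and $H=U^*\diag(W,0)U$. The $L^2$-norms correspond, and so $m(z)=Q_H(z-\xi)$.

\subsection*{Historical remarks}

Jitomirskaya and Last \cite{JL99} determined the modulus of a scalar Weyl function up to constants from solutions at a real energy, and Hassi, Remling and de Snoo \cite{HRS00} did so for two-dimensional canonical systems. Langer, Pruckner and Woracek \cite{LPW24} added upper and lower bounds for the imaginary part. The gap between these bounds was closed by \eqref{rei}.

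For matrix-valued Weyl functions, the closest results we know concern block Jacobi matrices. Oliveira and Carvalho \cite{OC21} bound the norm of the Weyl function from both sides, but their two bounds differ by a condition number of the solutions, which may be unbounded. Moszy\'nski and \'Swiderski \cite{MS23} obtain estimates in terms of a barrier, that is, a bound for the ratios of the truncated norms of solutions. Wang, Xu and Zhou \cite{WXZ25} discuss the obstacles to a matrix Jitomirskaya--Last inequality and develop subordinacy theory for partially hyperbolic cocycles. Our Theorems~\ref{T1}, \ref{T4} and~\ref{T5} need no assumption on the growth of solutions, and they determine the whole quadratic form of the imaginary part.

Several ingredients of the proof have a history. Killip, Kiselev and Last \cite{KKL03} chose the length scale by means of the Hilbert--Schmidt norm of a Volterra operator, and $D$ is the square of such a norm. Partitions governed by $\det\Omega(s,t)$ were used by Langer, Reiffenstein and Woracek \cite{LRW24} to study eigenvalue densities for $n=1$. The matrix \eqref{G} goes back to Siegel \cite{Sie43}. Lemma~\ref{var} is a form of von Neumann's decomposition of the maximal relation. The link between quadratic minimisation and Riccati recursions is classical in control theory, cf.\ \cite{Kal60}.

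\subsection*{Structure of the paper}

Section~\ref{S2} contains the proof of the inequalities in Theorem~\ref{T1} and some consequences. Theorem~\ref{T3} is proved in Section~\ref{S3}. The examples in Section~\ref{S4} establish the optimality statements and Theorem~\ref{T2}. Block Jacobi matrices are treated in Section~\ref{S5}.

\subsection*{Notation associated to positive matrices}

We write $A[v]:=v^*Av$. The numbers $s_k(A)$ are continuous in $A$ and homogeneous of degree one. They are also monotone. Indeed, if $0\le A\le B$, then $A^{1/2}=LB^{1/2}$ with a contraction $L$, so that $K(A)=LK(B)L^*$ and $s_k(A)\le s_k(B)$.

For $A>0$ we set $A^\sharp:=J^*A^{-1}J$. The map $A\mapsto A^\sharp$ reverses the order. Since $(iJ)^2=I$, we have
\begin{equation}\label{sharp}
K(A)^{-1}=A^{-1/2}(iJ)A^{-1/2},\qquad A^{-1/2}A^\sharp A^{-1/2}=K(A)^{-2}.
\end{equation}

\section{The Weyl coefficient and the continued fraction}\label{S2}

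We need three lemmas. The first shows, among other things, that every lower bound for $G_H$ yields an upper bound.

\begin{lemma}\label{alg}
Let $Q=X+iY$ with $X=X^*$ and $Y>0$, let $G$ be given by \eqref{G}, and let $A>0$.
\begin{itemize}
\item[(i)] $G^\sharp=G$. Consequently $s_k(G)=1$ for all $k$, and $|w^*Jv|^2\le G[w]\,G[v]$ for all $v,w$.
\item[(ii)] If $A\le cG$, then $G\le c\,s_{2n}(A)^{-2}A$.
\item[(iii)] If $c^{-1}A\le G\le cA$, then \eqref{im}--\eqref{re} hold with $A,c$ in place of $F,\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Put
\[
S:=\begin{pmatrix}Y^{-1/2}&0\\-XY^{-1/2}&Y^{1/2}\end{pmatrix}.
\]
Then $S^*GS=I$ and $S^*J=JS^{-1}$. Hence $G^\sharp=J^*SS^*J=(S^{-1})^*S^{-1}=G$. The rest of (i) follows from \eqref{sharp} and from $|w^*Jv|^2\le G[w]\,G^{-1}[Jv]$. In (ii) we have $G=G^\sharp\le cA^\sharp$, and \eqref{sharp} applies again.

For (iii), note that $G_{22}=Y^{-1}$ and $G_{11}=Q^*Y^{-1}Q=(\IM(-Q^{-1}))^{-1}$. This gives \eqref{im} and \eqref{iminv}. The matrix $B:=S^*AS$ has its spectrum in $[c^{-1},c]$, so $B^2+I\le(c+c^{-1})B$. Testing with $\binom0w$ yields
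\[
|B_{12}w|^2\le(c+c^{-1})|w||B_{22}w|-|w|^2-|B_{22}w|^2\le\tfrac14(c-c^{-1})^2|B_{22}w|^2 .
\]
As $B_{12}(B_{22})^{-1}=Y^{-1/2}\big(A_{12}(A_{22})^{-1}-X\big)Y^{-1/2}$, this is \eqref{re}.
\end{proof}

By a \emph{pair} we mean functions $u,f:[a,b)\to\bb C^{2n}$ such that $u$ is locally absolutely continuous, $f$ is measurable, $\|u\|$ and $\|f\|$ are finite, and $u'=JHf$ a.e. Its \emph{energy} is
\[
E_r(u,f):=r\|u\|^2+r^{-1}\|f\|^2 .
\]

\begin{lemma}\label{var}
For every $v\in\bb C^{2n}$, the minimum of $E_r(u,f)$ over all pairs with $u(a)=v$ exists and equals $G_H(ir)[v]$.
\end{lemma}

\begin{proof}
By definiteness, there is $t<b$ with $\Omega(t)>0$. On $[a,t]$ we have $|u(x)-u(a)|\le(\tr\Omega(t))^{1/2}\|f\|$, and therefore $\Omega(t)[u(a)]^{1/2}\le\|u\|+\tr\Omega(t)\,\|f\|$. So $u(a)$ is controlled by the energy. It follows that the pairs, with $f$ taken modulo functions of norm zero, form a Hilbert space with norm $E_r^{1/2}$, on which evaluation of $u$ at $a$ is continuous. Pairs with $u(a)=v$ exist: take $f=\Omega(t)^{-1}Jv$ on $[a,t]$ and $f=0$ afterwards. Hence there is a minimiser $(w,g)$, and it is orthogonal to all pairs with $u(a)=0$.

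Let $k(x):=-r^2\int_a^xJHw$. Suppose that $f$ has finite norm, vanishes near $b$, and satisfies $\int_a^b Hf=0$. Then $u(x):=\int_a^xJHf$ vanishes at $a$ and near $b$. Using orthogonality in the last step, we get
\[
0=\int_a^b(k^*Ju)'=-r^2\int_a^bw^*Hu-\int_a^bk^*Hf=\int_a^b(g-k)^*Hf .
\]
Thus on every interval $[a,x]$ there is a constant vector $k_0$ with $H(g-k-k_0)=0$ a.e. For $x\ge t$ this vector is unique, hence independent of $x$. Replacing $g$ by $k+k_0$, we may assume that $g'=-r^2JHw$.

Now $\psi_\pm:=\frac12\big(w\pm\frac g{ir}\big)$ solve \eqref{sys} for $z=\pm ir$ and have finite norm. With $Q_H(ir)=X+iY$, there are therefore $\alpha,\beta\in\bb C^n$ such that
\[
\psi_+(a)=\binom{\alpha}{-(X+iY)\alpha},\qquad\psi_-(a)=\binom{\beta}{-(X-iY)\beta}.
\]
The sum of these vectors is $v=\binom{v_1}{v_2}$, so $v_1=\alpha+\beta$ and $v_2+Xv_1=-iY(\alpha-\beta)$. By \eqref{weyl} and the parallelogram law,
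\begin{align*}
E_r(w,g)&=r\|\psi_++\psi_-\|^2+r\|\psi_+-\psi_-\|^2=2Y[\alpha]+2Y[\beta]\\
&=Y[v_1]+Y^{-1}[v_2+Xv_1]=G_H(ir)[v].\qedhere
\end{align*}
\end{proof}

On an interval satisfying \eqref{fine}, the function $u$ can be replaced by its initial value at a bounded cost.

\begin{lemma}\label{loc}
Let $D(s,t)\le\eta^2/r^2$ and let $(u,f)$ be a pair. Then each of the numbers
\[
r\int_s^tH[u]+\frac1r\int_s^tH[f]\qquad\text{and}\qquad r\,\Omega(s,t)[u(s)]+\frac1r\int_s^tH[f]
\]
is at most $\lambda(\eta)$ times the other.
\end{lemma}

\begin{proof}
In this proof, norms of functions are taken over $[s,t]$. The squared Hilbert--Schmidt norm of $H(x)^{1/2}JH(x')^{1/2}$ is $\tr(H(x)JH(x')J^*)$. Because $J^*=-J$, this expression is symmetric in $x$ and $x'$. The Cauchy--Schwarz inequality, applied to $u(x)-u(s)=\int_s^xJHf$, gives
\[
\|u-u(s)\|^2\le\|f\|^2\iint_{s<x'<x<t}\tr\big(H(x)JH(x')J^*\big)\DD x'\DD x=D(s,t)\|f\|^2 .
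\]
Hence $r^{1/2}\|u\|$ and $r^{1/2}\|u(s)\|$ differ by at most $\eta d$, where $d:=r^{-1/2}\|f\|$. The eigenvalues of the quadratic form $(p,d)\mapsto|p+\eta d|^2+|d|^2$ are $\lambda^{\pm1}$. So $(p+\eta d)^2+d^2\le\lambda(p^2+d^2)$, and both inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Write $G:=G_H(ir)$ and fix $v\in\bb C^{2n}$. Optimality of the constants is shown in Proposition~\ref{best}; everything else is proved here.

\medskip\noindent\textbf{Step 1.}
We express $F^{(N)}$ as a minimum. For vectors $f_1,f_2,\ldots\in\bb C^{2n}$ put
\begin{equation}\label{chain}
u_0:=v,\qquad u_j:=u_{j-1}+J\Omega_jf_j,\qquad \varepsilon_j:=r\Omega_j[u_{j-1}]+r^{-1}\Omega_j[f_j].
\end{equation}
For $B\ge0$, any square matrix $L$ and any vector $w$, completing the square gives
\[
\min_g\big(|g|^2+B[w+Lg]\big)=w^*B(I+LL^*B)^{-1}w,
\]
and the minimiser lies in $\ran L^*$. With $L=r^{1/2}J\Omega_j^{1/2}$ and $g=r^{-1/2}\Omega_j^{1/2}f_j$, this reads $T_j(B)[u_{j-1}]=\min_{f_j}(\varepsilon_j+B[u_j])$. By induction,
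\begin{equation}\label{dp}
F^{(N)}[v]=\min_{f_1,\dots,f_N}\ \sum_{j=1}^N\varepsilon_j .
\end{equation}
In particular, $F^{(N)}$ is nondecreasing in $N$.

\medskip\noindent\textbf{Step 2.}
We show that $F^{(N)}\le\lambda G$. Let $(u,f)$ be the minimiser from Lemma~\ref{var}. Let $f_j$ be a vector representing the orthogonal projection of $f$ onto the constants in $L^2(H)$ over $[t_{j-1},t_j]$. Then
\[
\Omega_jf_j=\int_{t_{j-1}}^{t_j}Hf,\qquad\Omega_j[f_j]\le\int_{t_{j-1}}^{t_j}H[f].
\]
The first relation shows that $u_j=u(t_j)$ in \eqref{chain}. The second, together with Lemma~\ref{loc}, gives $\sum_j\varepsilon_j\le\lambda E_r(u,f)=\lambda G[v]$. Thus $F=\lim F^{(N)}$ exists and $F\le\lambda G$.

\medskip\noindent\textbf{Step 3.}
We show that $G\le\lambda F$. For each $N$, choose a minimiser in \eqref{dp} with $f_j\in\ran\Omega_j$. For fixed $j$ these vectors are bounded in $N$, since $\Omega_j[f_j]\le rF[v]$. A diagonal argument produces an infinite sequence $(f_j)$ with $\sum_{j}\varepsilon_j\le F[v]$. In view of \eqref{dp}, this means that
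\begin{equation}\label{dpinf}
F[v]=\min_{f_1,f_2,\dots}\ \sum_{j=1}^\infty\varepsilon_j .
\end{equation}
For a minimiser in \eqref{dpinf}, let $f:=f_j$ on $[t_{j-1},t_j)$ and $u(x):=v+\int_a^xJHf$. Then $u(t_j)=u_j$. The estimate of Lemma~\ref{loc} involves only the interval in question, so it gives $E_r(u,f)\le\lambda F[v]$. Hence $(u,f)$ is a pair, and $G[v]\le\lambda F[v]$ by Lemma~\ref{var}. This completes the proof of \eqref{main}.

\medskip\noindent\textbf{Step 4.}
Lemma~\ref{alg}\,(iii) yields \eqref{im}--\eqref{re}. Step~2 and Lemma~\ref{alg}\,(ii) yield \eqref{trunc}. Finally, $s_{2n}(F^{(N)})\to s_{2n}(F)\ge\lambda^{-1}s_{2n}(G)=\lambda^{-1}$.
\end{proof}

\begin{remark}
All bounds for $G_H(ir)$ extend to $z=re^{i\vartheta}$, $0<\vartheta<\pi$, because
\[
\kappa^{-1}G_H(ir)\le G_H(re^{i\vartheta})\le\kappa\,G_H(ir),\qquad\kappa:=\frac{1+|\cos\vartheta|}{\sin\vartheta}.
\]
To see this, write $z=\xi+i\rho$ and let $U'=\xi JHU$, $U(a)=I$. The map $(u,f)\mapsto(U^{-1}u,U^{-1}(f-\xi u))$ takes the pairs for $H$ onto the pairs for $U^*HU$, and $Q_H(z)=Q_{U^*HU}(i\rho)$. By Lemma~\ref{var}, $G_H(z)[v]$ is the minimum of
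\[
\rho\|u\|^2+\rho^{-1}\|f-\xi u\|^2=\frac1{\sin\vartheta}\Big(E_r(u,f)-2\cos\vartheta\,\RE\int_a^bu^*Hf\Big)
\]
over all pairs with $u(a)=v$. The right side lies between $\kappa^{-1}E_r(u,f)$ and $\kappa E_r(u,f)$.
\end{remark}

\subsection*{A comparison principle}

By Theorem~\ref{T2}, Hamiltonians with comparable primitives may have very different Weyl coefficients. It is enough, however, to compare the integrals over the intervals of a fine sequence.

\begin{corollary}
Let $H,\tilde H$ be Hamiltonians on $[a,b)$, and let $(t_j)$ be $(r,\eta)$-fine for $H$, with $t_j\to b$. Suppose that $c^{-1}\Omega_j\le\int_{t_{j-1}}^{t_j}\tilde H\le c\,\Omega_j$ for all $j$. Then
\[
C^{-1}G_H(ir)\le G_{\tilde H}(ir)\le C\,G_H(ir),\qquad C:=c\,\lambda(\eta)\lambda(c\eta).
\]
If $c^{-1}H\le\tilde H\le cH$ a.e., this holds for all $r>0$ with $C=c$.
\end{corollary}

\begin{proof}
The sequence is $(r,c\eta)$-fine for $\tilde H$. For $B>0$ we have $T_j(B)=r\Omega_j+(rJ\Omega_jJ^*+B^{-1})^{-1}$. Hence $\tilde B\le cB$ implies $\tilde T_j(\tilde B)\le c\,T_j(B)$, and by continuity this extends to semi-definite $B,\tilde B$. So $\tilde F\le cF$, and likewise $F\le c\tilde F$. Now use \eqref{main}. For the last assertion let $\eta\to0$.
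\end{proof}

\section{A closed formula with $2n$ terms}\label{S3}

We bound each summand of $M(r)$ by a multiple of $G_H(ir)$. Then we show that $M(r)$ is large enough for Lemma~\ref{alg}\,(ii) to give the reverse inequality.

\begin{lemma}\label{lower}
If $\Omega(t)\ne0$, then $\delta_\eta(t,r)\,\Phi(r\Omega(t))\le\lambda(\eta)\,G_H(ir)$.
\end{lemma}

\begin{proof}
Write $\Omega:=\Omega(t)$, $A:=r\Omega$, $K:=K(A)$ and $G:=G_H(ir)$. Let $t_j$ and $\theta_j$ be as in the definition of $\delta_\eta(t,r)$. We may assume that $\theta:=\sum\theta_j$ is positive. Fix $g\in\bb C^{2n}$ and put $v:=J\Omega g$.

If $\theta_j>0$, then $\ran\Omega_j\supseteq\ran\Omega$, and we choose $f_j$ with $\Omega_jf_j=-\frac{\theta_j}\theta\Omega g$. Otherwise let $f_j:=0$. We have
\[
\Omega_j[f_j]\le\frac{\theta_j}\theta\,\Omega[f_j]^{1/2}\Omega[g]^{1/2}\le\frac{\theta_j^{1/2}}\theta\,\Omega_j[f_j]^{1/2}\Omega[g]^{1/2},
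\]
and hence $\sum_j\Omega_j[f_j]\le\theta^{-1}\Omega[g]$. The vectors $u_j$ from \eqref{chain} are multiples of $v$ with factors in $[0,1]$, and $u_\nu=0$. Take $f:=f_j$ on $[t_{j-1},t_j)$ and $f:=0$ on $[t,b)$. Lemmas~\ref{var} and~\ref{loc}, together with $\theta\le1$, give
\[
G[v]\le\lambda\Big(r\Omega[v]+\frac{\Omega[g]}{\theta r}\Big)\le\frac\lambda\theta\,(I+K^2)[h],\qquad h:=r^{-1/2}\Omega^{1/2}g .
\]
Since $Jv=-A^{1/2}h$, Lemma~\ref{alg}\,(i) implies
\[
|w^*A^{1/2}h|^2\le\frac\lambda\theta\,G[w]\,(I+K^2)[h]\qquad\text{for all }w\in\bb C^{2n},\ h\in\ran A .
\]
The space $\ran A$ reduces $K$, so we may take $h=(I+K^2)^{-1}A^{1/2}w$. This gives $\Phi(A)[w]\le\frac\lambda\theta G[w]$.
\end{proof}

The next lemma uses only that $\Omega$ is absolutely continuous, nondecreasing and zero at $a$.

\begin{lemma}\label{gap}
If $s_k(\Omega(\hat t_k))=\frac1{kr}$ for $k=1,\dots,2n$, then $M(r)>0$ and $s_{2n}(M(r))\ge(272\,n^2)^{-1}$.
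\end{lemma}

\begin{proof}
Put $A(t):=r\Omega(t)$, $M:=M(r)$, $d:=(8n^2)^{-1}$ and $C:=34/d=272\,n^2$. Let $Z$ be one of the matrices $\pm iJ$. We prove that $Z\le CM$.

Set $K_t:=A(t)^{1/2}ZA(t)^{1/2}=\pm K(A(t))$ and, for real $\sigma$ outside the spectrum of $K_t$,
\[
R_\sigma(t):=A(t)^{1/2}(\sigma-K_t)^{-1}A(t)^{1/2}.
\]
These matrices have two properties. First, for $\sigma>0$ we have $R_\sigma=A(\sigma-ZA)^{-1}$. Hence
\begin{equation}\label{mono}
R_\sigma'=\sigma\,(\sigma-AZ)^{-1}A'\,(\sigma-ZA)^{-1}\ge0
\end{equation}
a.e.\ on every interval on which $\sigma$ stays outside the spectrum of $K_t$. Second, if $\sigma,\sigma'\in[0,2]$ have distance at least $d$ from that spectrum, then
\begin{equation}\label{switch}
R_\sigma(t)\le R_{\sigma'}(t)+C\,\Phi(A(t)).
\end{equation}
Indeed, for an eigenvalue $x$ of $K_t$, the number $(1+x^2)\big|\frac1{\sigma-x}-\frac1{\sigma'-x}\big|$ is at most $34/d$ if $|x|\le4$, and at most $9$ if $|x|>4$.

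Let $1=k_1<\dots<k_p$ be those indices $k$ for which $\hat t_k>\hat t_l$ for all $l<k$. Put
\[
\tau_0:=a,\qquad\tau_j:=\hat t_{k_j},\qquad\sigma_j:=\frac2{2k_j-1}\quad(1\le j\le p),\qquad\sigma_{p+1}:=0 .
\]
Let $t\in[\tau_{j-1},\tau_j]$ and $k=k_j$. Then $s_k(A(t))\le\frac1k$. If $k>1$, we also have $t\ge\hat t_{k-1}$, and so $s_{k-1}(A(t))\ge\frac1{k-1}$. Therefore $\sigma_j$ has distance at least $\frac1{k(2k-1)}\ge d$ from the spectrum of $K_t$. Since $\tau_p\ge\hat t_{2n}$, the number $\sigma_{p+1}$ has distance at least $\frac1{2n}\ge d$ from the spectrum of $K_{\tau_p}$. By \eqref{mono} and \eqref{switch},
\[
R_{\sigma_j}(\tau_{j-1})\le R_{\sigma_j}(\tau_j)\le R_{\sigma_{j+1}}(\tau_j)+C\,\Phi(A(\tau_j)),\qquad j=1,\dots,p.
\]
We sum over $j$ and use $R_{\sigma_1}(a)=0$ and $R_0(\tau_p)=-Z$. This gives $Z\le CM$.

Thus $-CM\le iJ\le CM$. If $Mv=0$, then both nonnegative forms $CM\pm iJ$ vanish at $v$, whence $Jv=0$ and $v=0$. So $M>0$, and \eqref{sharp} shows that $\|K(M)^{-1}\|\le C$.
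\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Choosing $f_j=0$ in \eqref{dp} shows that $F^{(N)}\le r\Omega(t_N)$. By Theorem~\ref{T1} with $\eta=1$, we get $\lim_{t\to b}s_{2n}(\Omega(t))\ge(\lambda(1)r)^{-1}$ for every $r>0$. So each of the continuous functions $s_k(\Omega(t))$ runs from $0$ to $\infty$, and the points $\hat t_k$ exist.

Lemma~\ref{lower} gives $M(r)\le2n\lambda\delta^{-1}G_H(ir)$. By Lemma~\ref{alg}\,(ii) and Lemma~\ref{gap}, \eqref{closed} holds with $C_n=2n(272\,n^2)^2$.
\end{proof}

We have made no attempt to optimise $C_n$.

\begin{corollary}\label{classes}
Let $\gamma>0$, and assume that one of the following holds for all $t\in(a,b)$:
\begin{itemize}
\item[(i)] $s_{2n}(\Omega(t))\ge\gamma\,s_1(\Omega(t))$;
\item[(ii)] $\int_a^t(\det H(x))^{\frac1{2n}}\DD x\ge\gamma\,(\det\Omega(t))^{\frac1{2n}}>0$.
\end{itemize}
Then $G_H(ir)\asymp M(r)$ and $\IM Q_H(ir)\asymp(M(r)_{22})^{-1}$ for $r\in(0,\infty)$, with constants depending only on $n$ and $\gamma$.
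\end{corollary}

\begin{proof}
In case (i) we have $D(a,\hat t_k)=\frac12\sum_ls_l(\Omega(\hat t_k))^2\le n(\gamma r)^{-2}$. So the sequence $a<\hat t_k$ is $(r,\eta)$-fine for $\eta=\sqrt n/\gamma$, and $\delta=1$.

In case (ii), fix $t$ and let $\mu(x)$ be the least eigenvalue of $B(x):=\Omega(t)^{-1/2}H(x)\Omega(t)^{-1/2}$. We have $\det B\le\mu\,(\tr B)^{2n-1}$ and $\int_a^t\tr B=2n$. H\"older's inequality gives $\gamma^{2n}\le(2n)^{2n-1}\int_a^t\mu$. For any fine sequence we may take $\theta_j=\int_{t_{j-1}}^{t_j}\mu$. Hence $\delta_1(t,r)\ge\gamma^{2n}(2n)^{1-2n}$.
\end{proof}

Condition (i) holds with $\gamma=1$ if $n=1$ and $H$ is real. Condition (ii) holds, for instance, for $H(t)=\Lambda(t)H_0\Lambda(t)$ on $[0,\infty)$, where $H_0>0$ and $\Lambda(t)=\diag(t^{\alpha_1},\dots,t^{\alpha_{2n}})$ with arbitrary $\alpha_k>-\frac12$. Both sides of (ii) are then constant multiples of the same power of $t$.

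\section{Optimality of the results}\label{S4}

All examples in this section are real and of the form $H=\diag(H_1,H_2)$ with $2\times2$ blocks. For such $H$, the minimum problems in Lemma~\ref{var} and in \eqref{dpinf} split into two independent parts. For $v=\binom0w$ it suffices to consider $u=\binom0y$ and $f=\binom\varphi0$. Thus
\begin{equation}\label{diag}
(\IM Q_H(ir))^{-1}[w]=\min\Big\{r\int_a^b H_2[y]+\frac1r\int_a^b H_1[\varphi]\ \Big|\ y'=H_1\varphi,\ y(a)=w\Big\}.
\end{equation}

\begin{proposition}\label{best}
For $n\ge2$ and $\eta>0$, neither constant in \eqref{im} can be improved. The same is therefore true for \eqref{main}.
\end{proposition}

\begin{proof}
Let $n=2$ and $r=1$. Put $P_0:=\diag(1,0)$, and let $P_\pm$ be the orthogonal projections onto the lines spanned by $\binom1{\pm1}$. Define
\[
H:=\diag(\eta P_0,0)\text{ on }[0,1),\quad H:=\diag(0,\eta P_0)\text{ on }[1,2),\quad H:=\diag(P_+,P_-)\text{ on }[2,\infty).
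\]
This function is definite. On $[2,\infty)$ we have $HJH=0$, so $H\psi$ is constant there for every solution $\psi$ of \eqref{sys}. Hence $\|\psi\|<\infty$ if and only if $\psi(2)\in\ker\diag(P_+,P_-)$, and $H$ is in the limit point case. The sequence $0,2,3,4,\dots$ is $(1,\eta)$-fine, since $D(0,2)=\eta^2$ and $D$ vanishes on the other intervals.

Let $w=\binom p{p+\eta d}$ with $p,d\in\bb C$. In \eqref{diag}, the function $P_-y$ is constant on $[2,\infty)$. Finite energy therefore forces the two components of $y(2)$ to agree, and in that case $[2,\infty)$ contributes nothing to the minimum. On $[0,2]$ the second component of $y$ is constant, and the first can move only on $[0,1]$. It has to move by $\eta d$, at the minimal cost $\eta|d|^2$. The interval $[1,2]$ contributes $\eta|p+\eta d|^2$.

The same reasoning applies to \eqref{dpinf}, except that $\varepsilon_1$ contains the initial value $p$ of the first component instead of its final value. We obtain
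\[
(\IM Q_H(i))^{-1}[w]=\eta\big(|p+\eta d|^2+|d|^2\big),\qquad F_{22}[w]=\eta\big(|p|^2+|d|^2\big).
\]
The quotient of these forms attains both values $\lambda^{\pm1}$.

For $n>2$, add a direct summand that vanishes on $[0,2)$ and equals the identity afterwards, and refine the sequence on $[2,\infty)$. This does not affect the computation.
\end{proof}

In the next example, the kernel of $H$ rotates. A pair can follow this kernel over a long distance with very little energy, and so reach a remote perturbation.

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $e(t):=\binom{\cos t}{\sin t}$, $e^\perp(t):=\binom{-\sin t}{\cos t}$, $P:=ee^*$, and $H:=\diag(P,P)$ on $[0,\infty)$. The integral of $P$ over an interval of length $\ell$ has the eigenvalues $\frac12(\ell\pm\sin\ell)$. In particular, $H$ is definite.

\medskip\noindent\textbf{Step 1.}
We compute $Q_H$. Let $\binom{\psi_1}{\psi_2}$ solve \eqref{sys} for $z=ir$. The functions $w_\pm:=\psi_1\pm i\psi_2$ satisfy
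\[
w_\pm'=\mp rPw_\pm,\qquad(|w_\pm|^2)'=\mp2r|Pw_\pm|^2 .
\]
Hence $\int_0^\infty|Pw_+|^2$ is always finite. Writing $w_-=\alpha e+\beta e^\perp$, we get $\alpha'=r\alpha+\beta$ and $\beta'=-\alpha$. Both eigenvalues of this system have positive real part. So $\int_0^\infty|Pw_-|^2=\infty$ unless $w_-=0$. The solutions of finite norm are therefore those with $\psi_2=-i\psi_1$. As $H$ is real, it follows that $H$ is in the limit point case and that $Q_H(ir)=iI$.

\medskip\noindent\textbf{Step 2.}
We construct $\tilde H$, for arbitrary $c,\ell>0$. Put $\Pi:=\int_c^{c+\ell}P$ and
\[
\tilde H:=\tfrac2\ell\diag(\Pi,0)\text{ on }[c,c+\tfrac\ell2),\qquad\tilde H:=\tfrac2\ell\diag(0,\Pi)\text{ on }[c+\tfrac\ell2,c+\ell),
\]
and $\tilde H:=H$ elsewhere. A change on a compact interval preserves the limit point case. Clearly $\Omega_{\tilde H}=\Omega_H$ outside $(c,c+\ell)$.

We use \eqref{diag} for $\tilde H$ with $w=e^\perp(0)$. On $[0,c]$ take $y=e^\perp$ and $\varphi=-e$. On $[c,c+\frac\ell2]$ take $\varphi=-\Pi^{-1}e^\perp(c)$, so that $y(c+\frac\ell2)=0$. Afterwards take $y=\varphi=0$. Then $\tilde H_2y=0$ a.e., and the energy equals $r^{-1}(c+\Pi^{-1}[e^\perp(c)])$. Consequently,
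\begin{equation}\label{blow}
\|\IM Q_{\tilde H}(ir)\|\ge r\Big(c+\frac2{\ell-|\sin\ell|}\Big)^{-1}.
\end{equation}

\medskip\noindent\textbf{Step 3.}
Let $[c,c+\ell]\subseteq[1,2]$. Then $\ell-\sin\ell\ge\frac{19}{120}\ell^3$, so the right side of \eqref{blow} is at least $\ell^3r/15$. For $t\in[c,c+\ell]$, both $\int_c^tH$ and $\int_c^t\tilde H$ lie between $0$ and $\ell I$, while $\Omega_H(t)\ge\frac12(1-\sin1)I\ge\frac1{13}I$. This proves the remaining assertion.
\end{proof}

\begin{proposition}\label{exponent}
Let $n=2$, $\eta=1$ and $0\le\beta<1$. Neither inequality in \eqref{closed} holds for all $H$ and $r$ if $\delta$ is replaced by $\delta^\beta$, whatever the constant.
\end{proposition}

\begin{proof}
Let $H$ be as in the preceding proof, let $r\ge27$, and put $c:=3r^{-1/3}\le1$. The matrix $\Omega(s,t)$ commutes with $J$, so the numbers $s_k(\Omega(s,t))$ are its eigenvalues. It follows that $D(s,t)\le(t-s)^2$. It also follows that $s_4(\Omega(c))>1/r$, whence $\hat t_k<c$ for all $k$. For $A$ commuting with $J$ we have $\Phi(A)=A(I+A^2)^{-1}\le\frac12I$, and so $M(r)\le2I$.

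Divide $[0,\hat t_k]$ into $\nu:=\lceil rc\rceil$ intervals of equal length. This gives an $(r,1)$-fine sequence. For a real unit vector $w$ we have $P(x)[w]=\sin^2(x-x_0)$ with some $x_0$ satisfying $|x_0-\frac12|\le\frac\pi2$. Thus $P(x)[w]\asymp(x-x_0)^2$ on $[0,1]$, with absolute constants. The integral of $(x-x_0)^2$ over any one of the $\nu$ intervals is $\gtrsim\nu^{-3}$ times its integral over $[0,\hat t_k]$. We may therefore take $\theta_j\gtrsim\nu^{-3}$, and obtain $\delta\gtrsim\nu^{-2}\gtrsim r^{-4/3}$.

Now form $\tilde H$ with this $c$ and with $\ell=r$. It agrees with $H$ on $[0,c]$, so it has the same $M(r)$ and the same $\delta$. By \eqref{G} and \eqref{blow},
\[
\|G_{\tilde H}(ir)\|\ge\|\IM Q_{\tilde H}(ir)\|\gtrsim r^{4/3}.
\]
As $r\to\infty$, this contradicts the upper bound with $\delta^\beta$. By Lemmas~\ref{alg}\,(ii) and~\ref{gap}, the lower bound with $\delta^\beta$ would imply the upper one.
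\end{proof}

\section{Reformulation for block Jacobi matrices}\label{S5}

Let $A_k$ be invertible and $B_k$ Hermitian $n\times n$ matrices, $k\ge0$, and put $A_{-1}:=I$. Consider the recurrence
\begin{equation}\label{jac}
A_{k-1}^*y_{k-1}+B_ky_k+A_ky_{k+1}=zy_k,\qquad k\ge0 .
\end{equation}
Assume that the maximal operator $\mathcal J$ in $\ell^2(\bb N_0;\bb C^n)$ given by the left side, with $y_{-1}=0$, is self-adjoint. Its Weyl function $m(z)$ is the upper left $n\times n$ block of $(\mathcal J-z)^{-1}$. For $\xi\in\bb R$, let $C_k,S_k$ be the matrix solutions of \eqref{jac} at $z=\xi$ with $C_{-1}=-I$, $C_0=0$, $S_{-1}=0$, $S_0=I$.

\begin{theorem}\label{T5}
Let $\xi\in\bb R$ and $r,\eta>0$. Form $F$ as in Theorem~\ref{T1} from
\[
H(t):=(C_k,-S_k)^*(C_k,-S_k),\qquad t\in[k,k+1),\ k\ge0 .
\]
Then \eqref{im}--\eqref{re} hold for $Q=m(\xi+ir)$. In particular, $\IM m(\xi+ir)\asymp(F_{22})^{-1}$ with constants that depend only on $\eta$.
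\end{theorem}

\begin{proof}
Let $E:=\diag(I,0)$. In terms of $\mathbf y_k:=\binom{y_k}{-A_{k-1}^*y_{k-1}}$, the recurrence \eqref{jac} reads
\[
\mathbf y_{k+1}=L_k\big(I+(z-\xi)JE\big)\mathbf y_k,\qquad L_k:=\begin{pmatrix}A_k^{-1}(\xi-B_k)&A_k^{-1}\\-A_k^*&0\end{pmatrix}.
\]
Put $U_0:=J$ and $U_{k+1}:=L_kU_k$. Then $U_k^*JU_k=J$, and the first block row of $U_k$ is $(C_k,-S_k)$. Hence $H=U_k^*EU_k$ and $HJH=0$ on $[k,k+1)$. It follows that the solutions of $u'=(z-\xi)JHu$ are exactly the piecewise linear interpolations of the sequences $u(k)=U_k^{-1}\mathbf y_k$, and that $\|u\|^2=\sum_{k\ge0}|y_k|^2$. A solution of \eqref{jac} that vanishes for all $k\ge0$ also vanishes for $k=-1$, so $H$ is definite.

Let $z$ be nonreal. Since $\mathcal J$ is self-adjoint, for each $\alpha\in\bb C^n$ there is exactly one square summable solution of \eqref{jac} with $y_{-1}=-\alpha$, and it has $y_0=m(z)\alpha$. The corresponding initial value is $u(0)=J^{-1}\mathbf y_0=\binom{\alpha}{-m(z)\alpha}$. Thus $H$ is in the limit point case and $Q_H(z-\xi)=m(z)$. The assertion now follows from Theorem~\ref{T1}.
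\end{proof}

\end{document}
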